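# A short proof that the period of SQFT is divisible by 576

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson-Freyd and Yamashita proved that a ring spectrum sharing two formal properties with TMF has units only in degrees divisible by 576. We deduce this, together with a sharp divisibility statement, from the formula for the powers of a triangular $2\times2$ matrix. The proof uses classical facts about stable stems and K-theory, and no results about tmf.

## 1. The theorem

Write $R=\mathrm{MString}$, $K=\mathrm{KO}((q))$ and $L=\Sigma^{4\mathbb Z}H\mathbb Q((q))$. Let $\mathcal M=H\mathrm{MF}^{\mathbb Q}$, so that $\pi_{2k}\mathcal M$ consists of the rational weakly holomorphic modular forms of weight $k$.

As in [JY], let $E$ (called SQFT there) be an $E_\infty$ ring with $\pi_{-21}E=0$ that fits into a commutative diagram of $E_\infty$ rings

$$
\begin{array}{ccccc}
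R&\longrightarrow&E&\xrightarrow{\ \Phi\ }&\mathcal M\\
\downarrow&&\downarrow&&\downarrow\\
\mathrm{MSpin}&\longrightarrow&K&\xrightarrow{\ \mathrm{Ph}\ }&L .
\end{array}
$$

The bottom row is the Witten orientation followed by the Pontryagin character. The outer vertical maps are the forgetful map and the $q$-expansion. Thus the top row induces the Witten genus, written $\mathrm{Wit}$.

**Theorem.** *Let $d\ge1$ and $k\in\mathbb Z$. If $k\Delta^{-d}\in\Phi(\pi_{-24d}E)$, then $24\mid kd$. Consequently, $\pi_nE$ contains an invertible element only if $576\mid n$.*

### Previous work

The last assertion is the main theorem of Johnson-Freyd and Yamashita [JY], who prove the first assertion for $d=1,12,16$. Their proof has four ingredients:

1. An Anderson duality pairing with relative spin/string bordism.
2. The image of the Witten genus in high dimensions. This comes from the computation of $\pi_*\mathrm{tmf}$ [H] and the surjectivity of $\pi_*R\to\pi_*\mathrm{tmf}$ [D].
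3. A string null-bordism of $\nu\bar\kappa$ and an associated Toda bracket in $\pi_{24}\mathrm{tmf}$, quoted from [D].
4. Separate arguments at the primes 3 and 2. The latter uses a 76-dimensional relative manifold and several bordisms with corners.

Tachikawa and Yonekura [TYo] study further consequences of the hypothesis $\pi_{-21}E=0$. A product formula of Tachikawa (see [LS, §5]) evaluates secondary invariants of the kind occurring in (4), once the factors are known to exist. I know of no earlier proof of the theorem that avoids the homotopy groups of tmf.

### What is new

Section 3 derives the theorem from a single 24-dimensional statement, a version of (3). Ingredients (1), (2) and (4) are not needed, and all $d$ and both primes are handled at once. We construct a self-map of a two-cell $R$-module which acts, after base change, by $\begin{pmatrix}\Delta&0\\ \nu&\Delta\end{pmatrix}$. The corner entry $d\Delta^{d-1}\nu$ of its $d$-th power is the obstruction.

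Section 4 proves the 24-dimensional statement directly, so (3) need not be quoted either.

The condition $24\mid kd$ is sharp for every $d$, as $E=\mathrm{TMF}$ shows [H]. The matrix is suggested by the Leibniz rule for the differential $d_5\Delta=\bar\kappa\nu$ in tmf, and by the classes $\nu_k$ of [BR]. Neither is used in the proof.

## 2. Facts about spheres

Write $S$ for the sphere spectrum and $\pi_n=\pi_nS$. Let $\nu$ generate $\pi_3=\mathbb Z/24$ and let $\sigma$ generate $\pi_7=\mathbb Z/240$. Other names are the standard ones. We use the following classical facts.

**(S1)** The real $e$-invariant detects $\pi_3$. That is, a lift of $\nu$ to $\pi_4(S;\mathbb Z/24)$ maps to a generator of $\pi_4(\mathrm{KO};\mathbb Z/24)=\mathbb Z/24$ [A].

**(S2)** The kernel of the complex $e$-invariant is as follows [A, T, MMO]; see also [BR, Ch. 11].

| group | $\pi_7$ | $\pi_{11}$ | $\pi_{15}$ | $\pi_{23}$ |
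|---|---|---|---|---|
| kernel | $0$ | $\{0,\eta^2\mu\}$ | $\{0,\eta\kappa\}$ | $\nu\pi_{20}+\sigma\pi_{16}$ |

**(S3)** $\nu\eta=0$ and $\langle\nu,2\nu,\epsilon\rangle=\{\eta\kappa\}$ [T]. The bracket has no indeterminacy, and it contains $\langle\nu^2,2,\epsilon\rangle\ni\eta\kappa$.

**(S4)** $\nu\pi_{41}=0$ [MT, BMT]; see also [IWX, Figure 1]. Indeed, $\pi_{44}=\mathbb Z/8$ lies in Adams filtrations 4 to 6, while $\pi_{41}$ is generated by multiples of $\eta$ and a class of higher filtration.

## 3. Proof of the theorem

A class $W\in\pi_{24}(R/S)$ is represented by a string manifold with framed boundary. It has a rational class in $\pi_{24}(R/S)\otimes\mathbb Q=\pi_{24}R\otimes\mathbb Q$, and hence a Witten genus.

**Proposition 1.** *There are $b\in\pi_{20}$ and $W\in\pi_{24}(R/S)$ such that $W$ has boundary $\nu b$ and $\mathrm{Wit}(W)=\Delta$.*

We prove this in Section 4. Fix such a $b$ and put

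$$X=S\cup_b e^{21},\qquad C=S\cup_{\nu b}e^{24}.$$

Let $\iota:S\to X$ be the inclusion and $p:X\to S^{21}$ the collapse. There is a map $j:C\to X$ which is the identity on the bottom cell and induces $\nu:S^{24}\to S^{21}$ on the top cell.

The next lemma is a standard smash-product calculation in the style of Toda.

**Lemma 2.** *There is a map $m:C\wedge X\to X$ that restricts to the identity on $S\wedge X$ and to $j$ on $C\wedge S$.*

*Proof.* The spectrum $X\wedge X$ is obtained from $X\cup_SX$ by attaching a 42-cell along a class $a$. The switch map exchanges the two 21-cells and has degree $-1$ on the 42-cell. So the components of $a$ on the two 21-cells are negatives of each other. If $\phi:X\cup_SX\to X$ is the fold map, it follows that $p\phi a=0$. Hence $\phi a=\iota c$ for some $c\in\pi_{41}$.

The map $j\wedge1$ sends $C\cup_SX$ to $X\cup_SX$, and induces $\nu:S^{45}\to S^{42}$ on the quotients. The obstruction to extending $\phi\circ(j\cup1)$ over the 45-cell of $C\wedge X$ is therefore $\pm\iota c\nu$. This vanishes by (S4). ∎

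We compute in the pullback ring $P=K\times_L\mathcal M$. This is essentially Berwick-Evans's $\mathrm{KO}_{\mathrm{MF}}$ [BE], which records the invariant of Bunke and Naumann [BN]. The hypothesis gives ring maps
$$R\to E\to P\to\mathcal M .$$

**Lemma 3.**

(a) *The map $\pi_{4k}P\to\pi_{4k}\mathcal M$ is injective. Its image consists of forms with integral $q$-expansion, and contains all of them when $k$ is even. In particular, $\Delta$ is a unit of $\pi_*P$.*

(b) *$\pi_{45}P=0$.*

(c) *The element $\nu$ has order 24 in $\pi_3P$.*

*Proof.* If $n\not\equiv3\pmod4$, then $\pi_{n+1}L=0$, so $\pi_nP=\pi_nK\times_{\pi_nL}\pi_n\mathcal M$. The Pontryagin character embeds $\pi_{4k}K$ in $\mathbb Q((q))$, as $\mathbb Z((q))$ for even $k$ and as $2\mathbb Z((q))$ for odd $k$. Also $\pi_{45}K=\pi_{45}\mathcal M=0$. This proves (a) and (b).

For (c), suppose $n\nu=0$ in $\pi_3P$, and let $\tilde\nu$ be the lift in (S1). In $\pi_4(P;\mathbb Z/24)$, the class $n\tilde\nu$ is the reduction of some $g\in\pi_4P$. This $g$ is a modular form of weight 2. Its constant term vanishes, by the residue theorem for $g\,dq/q$ on the modular curve, as in [TYa]. Comparing constant terms in $\pi_4(K;\mathbb Z/24)=(\mathbb Z/24)((q))$ gives $24\mid n$. ∎

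### The self-map

The class $-W$ gives an extension $C\to R$ of the unit that takes a generator $t\in H_{24}(C)$ to a rational class of Witten genus $-\Delta$. The induced $R$-module map $R\wedge C\to R$ is a retraction. Its kernel contains a unique class $\gamma\in\pi_{24}(R\wedge C)$ with coefficient 1 on the top cell $t$. In $\pi_*(\mathcal M\wedge C)=\pi_*\mathcal M\otimes H_*(C)$ we then have
$$\gamma=t+\Delta\cdot1. \tag{1}$$
After replacing $(\nu,b)$ by $(-\nu,-b)$ if necessary, $j$ induces $\nu$ on the top cell with this orientation.

For each of the rings $A=R,P,\mathcal M$, define
$$f:\pi_n(A\wedge X)\to\pi_{n+24}(A\wedge X),\qquad f(v)=m_*(\gamma\cdot v).$$
This operator is $\pi_*A$-linear and natural in $A$. By Lemma 2,
$$p_*f(\iota)=p_*j_*\gamma=\nu .$$

Take $A=P$. The class $b$ is torsion, so it vanishes in $\pi_{20}P$ by Lemma 3(a). Hence $\pi_*(P\wedge X)$ is free over $\pi_*P$ on $\iota$ and a class $\tau$ of degree 21 with $p_*\tau=1$. Since $\pi_{45}P=0$, we have
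$$f(\iota)=F\iota+\nu\tau,\qquad f(\tau)=G\tau$$
for some $F,G\in\pi_{24}P$.

Now take $A=\mathcal M$. The term $t$ in (1) contributes nothing to $f$, because $H_{24}(X)=H_{45}(X)=0$. So $f$ is multiplication by $\Delta$. By Lemma 3(a), it follows that $F=G=\Delta$.

By induction on $d$, we obtain in $\pi_*(P\wedge X)$
$$f^d(\iota)=\Delta^d\iota+d\,\Delta^{d-1}\nu\,\tau . \tag{2}$$

### Conclusion

By (2), the class $p_*f^d(\iota)\in\pi_{24d-21}R$ maps to $d\Delta^{d-1}\nu$ in $\pi_*P$. Suppose $u\in\pi_{-24d}E$ has $\Phi(u)=k\Delta^{-d}$. Then
$$u\cdot p_*f^d(\iota)\in\pi_{-21}E=0 .$$
The image of this product in $\pi_{-21}P$ is $kd\,\Delta^{-1}\nu$. Since $\Delta$ is a unit and $\nu$ has order 24, we get $24\mid kd$.

Finally, let $u\in\pi_nE$ be invertible, with $n\neq0$. Replacing $u$ by its inverse if necessary, assume $n<0$. The form $\Phi(u)$ has no zeros in the upper half-plane, so it is a constant multiple of $\Delta^{-d}$, where $n=-24d$. By Lemma 3(a), both $\Phi(u)$ and its inverse are integral, so the constant is $\pm1$. Thus $24\mid d$ and $576\mid n$. ∎

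## 4. Proof of Proposition 1

We write $\Delta=(c_4^3-c_6^2)/1728$ as a homology class of a small Thom spectrum. We check that this class is integral in K-theory, and then lift it cell by cell. Related uses of the 8- and 12-cells of $B\mathrm{String}$ appear in [MH] and [D].

We use the standard fact that the Thom spectrum of a stable bundle over a suspension $B$, modulo its bottom cell, is $\Sigma^\infty B$.

### Step 1. A homology class with genus Δ

Let $B=S^4\wedge\mathbb{HP}^3$. The tensor product of the reduced quaternionic Hopf bundles on the two factors is a real virtual bundle $V$. For suitable generators $s\in H^4(S^4)$ and $w\in H^4(\mathbb{HP}^3)$,
$$\mathrm{ch}(V_{\mathbb C})=s\,(w+w^2/12+w^3/360).$$

Since $B$ is 7-connected, $-V$ is classified by a map $B\to B\mathrm{String}$. Extend it to a loop map $\Omega\Sigma B\to B\mathrm{String}$, and let $T\to R$ be the resulting map of Thom ring spectra.

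By the James construction, $H_*T$ is the free associative ring on classes $x,y,z$ of degrees $8,12,16$, dual to $sw,sw^2,sw^3$. The spectrum $T$ has one cell for each word in these letters. Write $T^n$ for its $n$-skeleton.

The Witten class of $V$ is $\exp\sum_kG_{2k}\,\mathrm{ch}_{2k}(V_{\mathbb C})$, where the Eisenstein series are normalized so that $G_4=c_4/240$ and $G_6=-c_6/504$ [Z]. Cup products vanish on $B$, so
$$\mathrm{Wit}(x)=c_4/240,\qquad \mathrm{Wit}(y)=-c_6/6048 . \tag{3}$$
Therefore the class
$$D=\frac{(240x)^3-(6048y)^2}{1728}=8000\,x^3-21168\,y^2\in H_{24}(T;\mathbb Z)$$
has Witten genus $\Delta$.

### Step 2. The class D is integral in K-theory

The Chern character identifies $\mathrm{KU}_0T\cong\mathrm{KU}_{24}T$ with a subring of $H_*(T;\mathbb Q)$.

The skeleton $T^{12}$ is the Thom spectrum over $S^4\wedge\mathbb{HP}^2$. By the Thom isomorphism, $\mathrm{KU}^0(T^{12})$ has a basis with Chern characters
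$$1+\frac{sw}{240}-\frac{sw^2}{6048},\qquad sw+\frac{sw^2}{12},\qquad sw^2 .$$
The first element is the spin Thom class, whose coefficients are the constant terms in (3).

Let $1,\xi,\zeta\in\mathrm{KU}_0(T^{12})$ be the dual basis. Then
$$240x=1+240\xi,\qquad -6048y=1-504\xi-6048\zeta .$$
Expanding gives
$$D=\xi+7\zeta-47\xi^2-1764(\xi\zeta+\zeta\xi)+8000\xi^3-21168\zeta^2\in\mathrm{KU}_{24}T. \tag{4}$$

We recall how integrality controls obstructions. Let $Y$ be a finite spectrum with even cells of dimension at most 16. The unit of KU gives a homomorphism
$$e:\pi_{23}Y\cong\pi_{24}(Y;\mathbb Q/\mathbb Z)\to\mathrm{KU}_{24}(Y;\mathbb Q/\mathbb Z).$$
It vanishes on multiples of $\eta$, and for a sphere it is the complex $e$-invariant.

Given a map $Y\to Y'$, a class $v\in\pi_{24}(Y'/Y)$ has a rational class $[v]\in\pi_{24}Y'\otimes\mathbb Q$. Comparing the exact sequences of the pair and of $\mathbb Z\to\mathbb Q\to\mathbb Q/\mathbb Z$ shows that
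$$e(\partial v)\ \text{ maps to the reduction of }\pm[v]\ \text{ in }\ \mathrm{KU}_{24}(Y';\mathbb Q/\mathbb Z). \tag{5}$$
If $Y'$ has only even cells and $Y$ is a subcomplex, then $\mathrm{KU}_*Y\to\mathrm{KU}_*Y'$ is split injective. In that case $e(\partial v)=0$ whenever $[v]$ is integral in K-theory.

### Step 3. Lifting D to R/S

By the Hurewicz theorem, we may regard $D$ as an element of $\pi_{24}(T/T^{20})$.

*The 20-cells.* The obstruction to lifting $D$ to $T/T^{16}$ lies in a sum of copies of $\pi_3=\mathbb Z/24$. The class $x^3$ contributes nothing, because it is carried by the subcomplex over $\Omega S^9$, which has no 20-cells. The term $21168y^2$ contributes nothing, because $24\mid21168$. So $D$ lifts.

*The 16-cells.* The next obstruction lies in a sum of copies of $\pi_7$. Its $e$-invariant is zero by (4) and (5), so it vanishes by (S2). Thus $D$ lifts to a class $v\in\pi_{24}(T/T^{12})$.

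*The 12- and 8-cells.* The boundary $\partial v$ lies in $\pi_{23}Y$, where $Y=T^{12}/S=S^8\cup_\nu e^{12}$. Again $e(\partial v)=0$ by (4) and (5).

Since $\nu\eta=0$, there is a class $\tilde\eta\in\pi_{13}Y$ that projects to $\eta$ on the 12-cell. By (S2), $\partial v$ projects to $0$ or $\eta^2\mu$ on that cell. After subtracting $\tilde\eta\,\eta\mu$ if necessary, it comes from a class in $\pi_{23}S^8$ with zero $e$-invariant. A second application of (S2) shows that $\partial v$ is a linear combination of $\tilde\eta\,\eta\mu$ and the class $\eta\kappa$ on the 8-cell.

Both classes vanish in
$$Y_1=\Sigma^\infty B\cup_{\tilde\eta}e^{14}.$$
For the first this is clear. For the second, recall that the top cell of $\mathbb{HP}^3$ is attached to the preceding cell by $2\nu$. The attaching map of the 16-cell of $B$, composed with $\epsilon$, is therefore $\langle\nu,2\nu,\epsilon\rangle$ on the 8-cell. By (S3), this is $\eta\kappa$.

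The map $\Sigma^\infty B\to T/S\to R/S$ extends over $Y_1$. Indeed, $B\mathrm{String}$ is 7-connected, so its 14-skeleton is a suspension. The theorems of Freudenthal and Bott then give
$$\pi_{13}(R/S)=\pi_{13}(\Sigma^\infty B\mathrm{String})=\pi_{13}B\mathrm{String}=0 .$$

The image of $v$ in $\pi_{24}((R/S)/Y_1)$ has zero boundary, so it lifts to some $W\in\pi_{24}(R/S)$. Since $Y_1$ has dimension 16, the rational class of $W$ is the image of $D$. Hence $\mathrm{Wit}(W)=\Delta$.

### Step 4. The boundary of W

Apply (5) to $S\to R$, and pair with the spin Thom class $R\to\mathrm{KU}$. This gives $e(\partial W)=\pm\hat A(W)$ modulo $\mathbb Z$. But $\hat A(W)$ is the constant term of $\Delta$, which is zero. By (S2),
$$\partial W=\nu b+\sigma b'\qquad\text{for some } b\in\pi_{20},\ b'\in\pi_{16}.$$

The attaching map of the 8-cell of $T$ has $e$-invariant $\pm1/240$ by (3), so it generates $\pi_7$. Hence $\sigma=\partial x'$ for some $x'\in\pi_8(R/S)$. The class $x'b'$ is torsion, so $W-x'b'$ has Witten genus $\Delta$ and boundary $\nu b$. ∎
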